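\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Donaldson invariants and $S^1\times S^3$ summands, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato, Sasahira and Wang proved that two consequences of Donaldson theory
survive connected sum with copies of $S^1\times S^3$: the indecomposability
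of algebraic surfaces, and the distinction between a $4$-manifold with
vanishing invariants and one with non-vanishing invariants. We give a simpler
proof, which needs no spin hypothesis. The first statement is reduced to
Donaldson's theorem by handle slides. For the second, in which the fundamental
group is arbitrary, we replace the gluing of instantons by one explicit
homotopy of the ASD equation, controlled by one energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

Connected sum with $S^2\times S^2$ destroys the Donaldson invariants of a
$4$-manifold. Connected sum with $S^1\times S^3$ does not, and so it carries
exotic phenomena over to larger fundamental groups. Kato, Sasahira and Wang
\cite{KSW} proved a theorem to this effect as the main application of their
twisted Donaldson invariants. The purpose of this paper is to prove it with
no analysis beyond what is needed to define the ordinary invariants.

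Unless we say otherwise, $4$-manifolds are smooth, closed, connected and
oriented. Homeomorphisms and diffeomorphisms preserve orientation. The
Donaldson invariant of a $4$-manifold $Y$ with $b^+(Y)>1$ is a linear map
$\Psi_Y=\sum_k\Psi_{Y,k}$ from
\[
 A(Y)=\operatorname{Sym}\bigl(H_0(Y)\oplus H_2(Y)\bigr)\otimes
 \Lambda\bigl(H_1(Y)\oplus H_3(Y)\bigr)
\]
to $\Q$, where $\Psi_{Y,k}$ comes from the bundle with $c_2=k$.

\begin{theorem}\label{main}
Let $m\ge0$, and let $Y,Y_1,Y_2$ be $4$-manifolds with $b^+>1$.

$(1)$ If $Y$ is a simply connected algebraic surface, then
$Y\#m(S^1\times S^3)$ is not diffeomorphic to any $X_1\#X_2$ with
$b^+(X_1),b^+(X_2)>0$.

$(2)$ If $\Psi_{Y_1,k}=0$ and $\Psi_{Y_2,k}\ne0$ for some $k$, then
$Y_1\#m(S^1\times S^3)$ and $Y_2\#m(S^1\times S^3)$ are not diffeomorphic.
Thus they form an exotic pair whenever $Y_1$ and $Y_2$ are homeomorphic.
\end{theorem}

For spin manifolds this is \cite[Theorem 1.2]{KSW}. Part (2) includes both
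versions given there, the one for $\Psi$ and the one for the sum over odd $k$.
It follows from the next proposition, in which $\ell$ and $\sigma$ are the
classes of $S^1\times\{pt\}$ and $\{pt\}\times S^3$.

\begin{proposition}\label{formula}
Let $b^+(Y)>1$ and $X=Y\#(S^1\times S^3)$. For every $k$ and every monomial
$z\in A(Y)$,
\[
 \Psi_{X,k}(z\ell)=\pm\Psi_{Y,k}(z),\qquad
 \Psi_{X,k}(z)=\Psi_{X,k}(z\sigma)=\Psi_{X,k}(z\ell\sigma)=0 .
\]
\end{proposition}

The formula for $z\ell$ is not new. Besides \cite{KSW}, see Mu\~noz
\cite[Lemma 5.8]{Mu1}, \cite[Remark 4]{Mu2}, and the surgery formula in
\cite[Chapter 7]{DFloer}; a Seiberg--Witten analogue is in \cite{Qiu}. The
proofs known to us rest on the gluing theorem for instantons
\cite[\S\S7.2--7.3]{DK}. That theorem requires approximate solutions, a right
inverse bounded independently of the length of the neck, a proof that every
solution is obtained, and a comparison of orientations.

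Our proof has none of these steps. Exchanging two necks in $Y$ turns $Y$ into
$X\sqcup S^4$. A rotation which mixes the two necks transports the ASD equation
of $X\sqcup S^4$ to an equation $F_A^++P=0$ on $Y$, where $P$ has order zero
and is supported in a union $K$ of two balls. We show that solutions of
\[
 F_A^++sP=0,\qquad 0\le s\le1,
\]
which are small on $K$ satisfy
\[
 \|F_A\|^2_{Y\setminus K}+\tfrac13\|F_A\|^2_K\ \le\
 \text{the energy of an instanton}.
\]
When the balls are small, the usual dimension count forces the first term to
use up almost all of the right hand side. Hence the solutions stay small on
$K$, and they form a compact oriented cobordism between the two moduli
problems. All the linear estimates take place on one fixed manifold.

The rotation of necks, and the use of the Ricci curvature of the neck, are
taken from Bauer's proof of the connected sum theorem for the stable cohomotopy
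Seiberg--Witten invariant \cite{Bauer}. What we add in order to treat
instantons is a gauge slice which serves both manifolds at once
(Lemma \ref{slice}) and the energy inequality (Lemma \ref{energy}).

Part (1) does not need Proposition \ref{formula}. We reduce it to Donaldson's
theorem on algebraic surfaces by surgery on loops. The surgery lemma we use is
the handle sliding argument of Andrews and Curtis \cite{AC}. It was applied to
cancel $S^1\times S^3$ from simply connected manifolds by Kawauchi
\cite[p.~494]{Kawauchi}, and for any number of summands by Akhmedov and Park
\cite{AP}, who also treat finite cyclic fundamental groups. We know of no
cancellation theorem for arbitrary fundamental groups, which is why part (2)
needs gauge theory.

Section \ref{review} recalls the definition of the invariants, Section
\ref{homotopy} proves Proposition \ref{formula}, and Section \ref{appl} proves
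Theorem \ref{main}.

\section{Review of Donaldson invariants}\label{review}

\subsection{Definition of $\Psi_Y$}

We use the same definition as \cite{KSW}, which follows \cite{MM} and
\cite[\S2]{KM}. Put $\hat Y=Y\#\overline{\mathbb{CP}}{}^2$. Let $E_k$ be the
$U(2)$ bundle on $\hat Y$ with $c_1$ dual to the exceptional sphere and
$c_2=k$. All connections induce a fixed connection on $\det E_k$, trivial
outside the exceptional summand, and gauge transformations have determinant
one. Connections are of class $L^2_l$ for a fixed $l\ge3$, and $\B^*(\hat Y)$
is the space of gauge classes of irreducible ones. We write $F_A$ for the
trace-free curvature and $\|\cdot\|$ for the $L^2$ norm. The Chern--Weil formula
for the energy is
\begin{equation}\label{CW}
 \|F_A\|^2=\cE_k+2\|F_A^+\|^2,\qquad \cE_k=8\pi^2(k+\tfrac14).
\end{equation}
An instanton is a solution of $F_A^+=0$. This equation and the energy are
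conformally invariant. The moduli space $\M_k(\hat Y)$ of instantons has formal
dimension
\begin{equation}\label{dim}
 8k+2-3\bigl(1-b_1(Y)+b^+(Y)\bigr).
\end{equation}
The definition rests on the following standard facts.

\smallskip\noindent
\textbf{(F1) Transversality and orientation}
(\cite[\S4.3]{DK}, \cite[\S2]{KM}, \cite{Dor}).
For a generic metric, all points of all the spaces $\M_j(\hat Y)$ are
irreducible and regular. By unique continuation, it is enough to vary the metric
on any prescribed non-empty open set. The moduli space is oriented by an
orientation of the determinant line of the ASD equation over the whole of
$\B^*(\hat Y)$.

\smallskip\noindent
\textbf{(F2) Uhlenbeck's theorems} (\cite[\S4.4]{DK}).
A sequence of instantons of bounded energy, on domains which exhaust a possibly
open $4$-manifold, has a subsequence converging smoothly, modulo gauge, on
compact sets away from finitely many points. At each of these points energy at
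least $8\pi^2$ is lost. An instanton of finite energy extends over a puncture.

\smallskip\noindent
\textbf{(F3) Representatives} (\cite[\S9.2]{DK}, \cite[\S2]{KM}).
Let $z=\alpha_1\cdots\alpha_d$ be a monomial, whose factors of degree zero are
the class of a point, and let $\alpha_0$ be the exceptional class. Represent the
$\alpha_i$ by submanifolds. Let $\nu_i$ be a \emph{suitable} neighbourhood of the
$i$-th one, that is, a thin compact neighbourhood of its union with loops
generating $\pi_1$. Instantons on $\hat Y$ are then irreducible on $\nu_i$.
To $\alpha_i$ one associates a closed, cooriented, stratified subset
$V_i\subset\B^*(\nu_i)$ of codimension $4-\dim\alpha_i$. These are chosen so that
all their intersections with all the moduli spaces are transverse. For a loop,
$V_i$ is the locus where a generic perturbation of the holonomy is $1$. For a
$3$-manifold, it is any generic level set of the Chern--Simons function with
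values in $\R/\Z$. By general position,
\begin{equation}\label{five}
 \sum_{i\,:\,x\in\nu_i}\operatorname{codim}V_i\le5
 \qquad\text{for every }x\in\hat Y .
\end{equation}
(The bound is $4$ except where one of the added loops crosses a $3$-manifold.)

\smallskip
We write $A\in V$ if $A|_{\nu_i}\in V_i$ for $i=0,\dots,d$, and put
\[
 \fN=\M_k(\hat Y)\cap V,\qquad
 \delta=\dim\M_k(\hat Y)-\sum_i\operatorname{codim}V_i .
\]
If $\delta=0$, then $\Psi_{Y,k}(z)$ is the signed number of points of $\fN$,
divided by $2\cdot4^{d_0}$, where $d_0$ is the number of point classes in $z$.
If $\delta\ne0$, then $\Psi_{Y,k}(z)=0$.

\subsection{The dimension count}

Choose points $p,q\in Y$ and a generic metric on $\hat Y$ for which the unit
balls about $p$ and $q$ are Euclidean, and are disjoint from each other, from the
$\nu_i$ and from the exceptional summand. For $r\le1$ let $U_r\subset\hat Y$ be
the complement of the open balls of radius $r$ about $p$ and $q$. The argument
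which shows that $\fN$ is compact gives slightly more.

\begin{lemma}\label{count}
Suppose $\delta\le1$. For each $\eta>0$ there is $\rho\in(0,1)$ such that the
following holds for all sufficiently small $r$. If $A\in V$ is an instanton on
$U_r$ of energy at most $\cE_k$, then
\[
 \|F_A\|^2_{U_\rho}>\cE_k-\eta ,
\]
and modulo gauge $A$ is within $\eta$ of a member of $\fN$ in
$L^2_l(U_{\rho/2})$. In particular, if $\delta<0$ there is no such $A$.
\end{lemma}

\begin{proof}
Take such instantons $A_n$ on $U_{r_n}$, with $r_n\to0$. By (F2) a subsequence
converges to some $B\in\M_{k-j}(\hat Y)$, $j\ge0$, away from $p$, $q$ and at most
$j$ other points. The limit lies in $V_i$ whenever $\nu_i$ misses these points.
By \eqref{five}, it therefore lies in a transverse intersection of dimension at
most $\delta-8j+5j$. So $j=0$, the limit is in $\fN$, and the convergence is
smooth on every $U_\rho$.

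The same count, applied to a sequence in $\fN$, shows that $\fN$ is compact.
Choose $\rho$ so that every member of $\fN$ has energy greater than $\cE_k-\eta$
on $U_\rho$. A sequence of counterexamples with $r_n\to0$ would now contradict
the first paragraph.
\end{proof}

\section{A homotopy of the ASD equation}\label{homotopy}

Throughout this section $z$ and $k$ are fixed.

\subsection{Rotation of two necks}

Let $N_1,N_2,N,N'$ be copies of $[0,2]\times S^3$, where $S^3$ is the unit sphere,
and let $t$ be the first coordinate. Let $C_1,C_2$ be rotationally symmetric caps
of non-negative curvature, to be attached at $t=2$ and at $t=0$ respectively. Put
\[
 K=(N_1\cup C_1)\sqcup(C_2\cup N_2),\qquad
 K'=N\sqcup(C_2\cup N'\cup C_1)=N\sqcup S^4 .
\]
These two Riemannian manifolds agree near their boundaries, which consist of one
sphere at $t=0$ and one at $t=2$. Each component of $K$ is conformal to a
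Euclidean ball of any radius. So, as oriented conformal manifolds,
\[
 \hat Y=U_r\cup K,\qquad \hat X_r\sqcup S^4=U_r\cup K',
\]
where $\hat X_r=U_r\cup N$ is diffeomorphic to $\hat X$. The metrics on $K$ and
$K'$ do not depend on $r$, and we use them for all norms there.

Let $r$ run through the numbers $1/n$. By (F1) and Baire's theorem we may take the
metric on $U_1$, and then the $V_i$, to be generic for $\hat Y$ and for all the
$\hat X_r$ at once. The $\nu_i$ do not run over the new handle, but this is
harmless. For small $r$, every instanton on $\hat X_r$ with $c_2\le k$ is
irreducible on $\nu_i$; otherwise (F2) would give, as $r\to0$, an instanton on
$\hat Y$ reducible on $\nu_i$. Hence the data defining $V_i$ can be pulled back
to a larger neighbourhood which is suitable in $\hat X_r$, and the condition
$A\in V$ represents $z$ on $\hat X_r$ too.

Since $\pi/2<2$, there is a smooth function $\theta(t)$ with $|\theta'|\le1$ which
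is $0$ near $t=0$ and $\pi/2$ near $t=2$. For a differential form $u$ on $K$,
with restrictions $u_1,u_2$ to $N_1,N_2$, define a form on $K'$ by
\[
 Ru=\begin{cases}
 \phantom{-}\cos\theta\,u_1+\sin\theta\,u_2&\text{on }N,\\
 -\sin\theta\,u_1+\cos\theta\,u_2&\text{on }N',\\
 -u&\text{on }C_1,\\
 \phantom{-}u&\text{on }C_2 .
 \end{cases}
\]
The pieces match. The map $R$ is an isomorphism on all Sobolev spaces, commutes
with the Hodge star, and is the identity near the boundary. Differentiating gives
\begin{equation}\label{commutator}
 R^{-1}dRu=du+d\theta\wedge Ju,\qquad J(u_1,u_2)=(u_2,-u_1),
\end{equation}
where the last term is supported in the interior of $N_1\sqcup N_2$.

\subsection{A common gauge slice}

From now on forms take values in $\mathfrak{su}(2)$. We complete $\Omega^0$ in
$L^2_{l+1}$ and $\Omega^1$ in $L^2_l$. Let
\[
 \cS=\{u\in\Omega^1(K):\ d^*u=0,\ {*u}|_{\partial K}=0\},
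\]
and let $\cS_\varepsilon$ be the open ball of radius $\varepsilon$ in $\cS$. Hodge
theory gives $\Omega^1(K)=d\Omega^0(K)\oplus\cS$ and, since $H^1(K)=0$,
\begin{equation}\label{elliptic}
 \|u\|_{L^2_{j+1}}\le c_j\|du\|_{L^2_j}\qquad(u\in\cS,\ j\ge0).
\end{equation}
The boundary of $K$ is totally geodesic, so for $u\in\cS$ Bochner's formula reads
$\|du\|^2=\|\nabla u\|^2+\int_K\operatorname{Ric}(u,u)$. The integrand is
non-negative on the caps, and on the necks it equals $2|dt\wedge u|^2$. Therefore
\begin{equation}\label{bochner}
 \|d\theta\wedge Ju\|^2\le\tfrac12\|du\|^2\qquad(u\in\cS).
\end{equation}

Let $\tB(K)$ be the space of connections on the trivial bundle over $K$, modulo
gauge transformations equal to $1$ at a base point in each component. Equivalently,
it is the space of connections with a frame at each base point, up to isomorphism.
The action is free, and by the usual slice theorem $\tB(K)$ is a Hilbert manifold
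whose tangent space at the trivial connection is $\Omega^1/d\Omega^0$. The same
holds for $\tB(K')$.

\begin{lemma}\label{slice}
For small $\varepsilon$, the maps $u\mapsto[u]$ and $u\mapsto[Ru]$ are
diffeomorphisms from $\cS_\varepsilon$ onto open neighbourhoods of the trivial
connection in $\tB(K)$ and $\tB(K')$ respectively.
\end{lemma}

\begin{proof}
By the inverse function theorem, we need only show that $\cS$, which is a
complement to the image of $d$, is also a complement to the image of $R^{-1}dR$.
The operator $d:\Omega^0(K)\to\Omega^1(K)/\cS$ is onto, and its kernel has
dimension $6$ because $K$ has two components. By \eqref{commutator},
\[
 D=R^{-1}dR:\Omega^0(K)\to\Omega^1(K)/\cS
\]
is a compact perturbation of it, and so has index $6$.

Suppose $u=R^{-1}dR\xi$ lies in $\cS$. Then $dRu=0$, that is,
$du=-d\theta\wedge Ju$. By \eqref{bochner} and \eqref{elliptic}, $u=0$. Thus
$\cS$ meets the image of $R^{-1}dR$ trivially, and $\ker D$ consists of the $\xi$
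for which $R\xi$ is locally constant. As $K'$ also has two components,
$\dim\ker D=6$. Hence $D$ is onto.
\end{proof}

\subsection{The equation and its energy}

\begin{definition}
Let $\fC_r$ be the space of isomorphism classes of pairs $(A,\tau)$ as follows.
The connection $A$ on $E_k\to U_r\cup K$ is irreducible on each $\nu_i$, and $\tau$
is a trivialization over $K$ in which $A$ is given by a form
$u\in\cS_\varepsilon$. Two trivializations are identified if they differ by a
constant element of $SU(2)$, the same on both components of $K$.
\end{definition}

Gauge transformations over the two balls extend to $\hat Y$, so every class has a
representative with a fixed $\tau$. The corresponding $A$ form a convex set with a
subset of infinite codimension removed. Hence $\fC_r$ is connected.

By Lemma \ref{slice}, a framed connection near the trivial one has exactly one
trivialization which extends its frames and puts it in $\cS_\varepsilon$ (over $K$)
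or in $R\cS_\varepsilon$ (over $K'$). This gives two descriptions of the Hilbert
manifold $\fC_r$.

\smallskip\noindent
\textbf{(Y)} Forget $\tau$ except at $p$ and $q$. Then $\fC_r$ becomes a bundle
over an open subset of $\B^*(\hat Y)$. Its fibre is the set of pairs of frames at
$p$ and $q$ modulo simultaneous rotation, a copy of $SU(2)$. The whole fibre occurs,
since $\cS_\varepsilon$ is invariant under separate constant conjugations on the two
balls. We parametrize it by $\gamma\mapsto(\tau_1,\tau_2\gamma)$. A different choice
of $(\tau_1,\tau_2)$ changes $\gamma\in SU(2)$ by left and right translations, so
the fibres are coherently oriented.

\smallskip\noindent
\textbf{(X)} Let $A'$ be the connection on $\hat X_r\sqcup S^4$ which is $A$ on
$U_r$ and $Ru$ on $K'$. Its bundle is trivial on $S^4$. It has $c_2=k$ on
$\hat X_r$, because the bundle on $U_r$ and its boundary trivialization are
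unchanged. Forget the trivialization over $K'$ except at the two base points. Then
$\fC_r$ becomes an open subset of a bundle over $\B^*(\hat X_r)$ with fibre
$\tB(S^4)$.

\smallskip
We join the two ASD equations by a straight line. Extending $R$ by the identity
over $U_r$, put
\[
 \Phi_s(A,\tau)=(1-s)F_A^++sR^{-1}F_{A'}^+=F_A^++sP(u),\qquad 0\le s\le1 .
\]
By \eqref{commutator},
\[
 P(u)=(d\theta\wedge Ju)^++Q(u),\qquad
 Q(u)=R^{-1}(Ru\wedge Ru)^+-(u\wedge u)^+ .
\]
The form $P(u)$ vanishes on a fixed collar of $\partial K$ and on $U_r$, and $P$
commutes with conjugation by a constant. So $\Phi_s$ is a smooth section of the
bundle of self-dual $L^2_{l-1}$ forms over $\fC_r$. Since $P$ involves no derivative
of $u$, its linearization is compact. Thus $\Phi_s$ is Fredholm, with the same
index $\dim\M_k(\hat Y)+3$ as $\Phi_0$.

We have $\|u\|_{C^0}\le c\varepsilon$ on $\cS_\varepsilon$. By \eqref{elliptic} we
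can therefore fix $\varepsilon$, independently of $r$, so small that
\begin{equation}\label{small}
 \|Q(u)\|,\ \|u\wedge u\|\le\tfrac1{100}\|du\|\qquad(u\in\cS_\varepsilon).
\end{equation}

\begin{lemma}\label{energy}
If $\Phi_s(A,\tau)=0$, then
$\ \|F_A\|^2_{U_r}+\frac13\|F_A\|^2_K\le\cE_k$.
\end{lemma}

\begin{proof}
A $2$-form $dt\wedge v$ has self-dual and anti-self-dual parts of equal length. So
\eqref{bochner} gives $\|(d\theta\wedge Ju)^+\|\le\frac12\|du\|$. With \eqref{small}
we obtain
\[
 \|F_A^+\|\le\|P(u)\|\le0.51\|du\|,\qquad\|F_A\|_K\ge0.99\|du\| .
\]
Hence $2\|F_A^+\|^2\le\frac23\|F_A\|^2_K$. Now substitute in \eqref{CW}.
\end{proof}

\subsection{Compactness}

Put
\[
 Z_r=\{(s,[A,\tau])\in[0,1]\times\fC_r:\ \Phi_s(A,\tau)=0,\ A\in V\}.
\]

\begin{lemma}\label{compact}
Suppose $\delta\le1$. For all sufficiently small $r$:

$(a)$ $Z_r$ is compact;

$(b)$ its part at $s=0$ is the union of the fibres $SU(2)$ over all points of
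$\fN$;

$(c)$ its part at $s=1$ is the whole of $\M_k(\hat X_r)\cap V$.

\noindent
Moreover, the restrictions to $N$ of the members of $\M_k(\hat X_r)\cap V$ tend
uniformly to the trivial connection, modulo gauge, as $r\to0$.
\end{lemma}

\begin{proof}
Take $\eta$ small, and then $\rho$ and $r\ll\rho$ as in Lemma \ref{count}. The
bounds below do not depend on $\eta$, $r$ or $s$.

$(a)$ By Lemma \ref{energy}, Lemma \ref{count} applies to every point of $Z_r$.
The two lemmas together show that $A$ has energy less than $3\eta$ outside
$U_\rho$. By \eqref{elliptic} and \eqref{small}, $\|u\|\le c\sqrt\eta$.

We claim that $u$ is bounded in $L^2_{l+1}(K)$. It satisfies the elliptic system
\[
 d^*u=0,\qquad d^+u=-(u\wedge u)^+-sP(u),
\]
whose right hand side is bounded in the algebra $L^2_l$. This gives the bound away
from $\partial K$. On a two-sided collar of $\partial K$ of fixed conformal shape,
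$A$ is an instanton of energy less than $3\eta$. By (F2), all covariant derivatives
of $F_A$ are bounded near $\partial K$. Since $u$ is bounded in $L^2_l$, so is
$du=F_A-u\wedge u$ there. Thus $du$ is bounded in $L^2_l(K)$, and \eqref{elliptic}
proves the claim. Interpolating between $L^2$ and $L^2_{l+1}$, we get for small
$\eta$
\begin{equation}\label{half}
 \|u\|_{L^2_l}\le\varepsilon/2\quad\text{on }Z_r .
\end{equation}

Now take a sequence in $Z_r$. Along a subsequence, the parameters $s$ converge, and
the forms $u$ converge in $L^2_l(K)$ by Rellich's lemma. On a fixed neighbourhood of
$U_r$ the connections are instantons. They cannot bubble, because they are close to
$\fN$ on $U_{\rho/2}$ and have small energy outside $U_\rho$. So a subsequence
converges there modulo gauge, and the two gauges are patched on the overlap as usual
\cite[\S4.4]{DK}. The limit satisfies \eqref{half}. It is irreducible on each $\nu_i$,
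being close to the compact set $\fN$. So it lies in $[0,1]\times\fC_r$, and hence
in $Z_r$.

$(b)$ Every member of $\fN$ has energy less than $\eta$ on the union of $K$ with a
collar of fixed conformal shape. By (F2), for small $\eta$ its restriction to $K$
lies in the neighbourhood given by Lemma \ref{slice}. Now use description (Y).

$(c)$ The equation $\Phi_1=0$ says that $A'$ is an instanton on
$\hat X_r\sqcup S^4$. On the trivial bundle over $S^4$ an instanton is flat, and so
is the trivial point of $\tB(S^4)$. By description (X), the part of $Z_r$ at $s=1$
is therefore a subset of $\M_k(\hat X_r)\cap V$. Conversely, a member of
$\M_k(\hat X_r)\cap V$ has total energy $\cE_k$. By Lemma \ref{count}, it has energy
less than $\eta$ on the simply connected cylinder $[-1,3]\times S^3\supset N$. By
(F2), its restriction to $N$ is as close as we like to the trivial connection when
$\eta$ is small. This proves the last assertion of the lemma and, by Lemma
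\ref{slice}, the reverse inclusion.
\end{proof}

\subsection{Computation of the invariants}

\begin{proof}[Proof of Proposition \ref{formula}]
Represent $\sigma$ by $\{1\}\times S^3\subset N$. Represent $\ell$ by the union of
$[0,2]\times\{pt\}\subset N$ with an arc in $U_r$. By \eqref{dim},
$\M_k(\hat X_r)\cap V$ has dimension $\delta+3$. So $\Psi_{X,k}$ can be non-zero on
$z$, $z\sigma$, $z\ell$, $z\ell\sigma$ only when $\delta=-3,-2,0,1$ respectively,
while $\Psi_{Y,k}(z)$ can be non-zero only when $\delta=0$. Take $r$ small.

If $\delta<0$, then $\M_k(\hat X_r)\cap V$ is empty by Lemma \ref{count}. If
$\delta=1$, the Chern--Simons function of $\sigma$ is close to $0$ on
$\M_k(\hat X_r)\cap V$ by Lemma \ref{compact}, so this space misses a level set
near $\frac12$. This proves the three vanishing statements.

Let $\delta=0$. Near the finite set $\fN$ each $V_i$ is a smooth cooriented
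submanifold. By Lemma \ref{count}, the condition $A\in V$ is therefore given near
$Z_r$ by finitely many smooth equations $f(A)=0$. The pair $(\Phi_s,f)$, with $s$ as
a variable, is a Fredholm section of index $4$ with compact zero set $Z_r$. It is
transverse at $s=0$ by genericity. It is transverse at $s=1$ by genericity and
because
\begin{equation}\label{sphere}
 d^+:\Omega^1(S^4)/d\Omega^0(S^4)\longrightarrow\Omega^+(S^4)
\end{equation}
is an isomorphism. By the Sard--Smale theorem, a small perturbation away from
$s=0,1$ turns $Z_r$ into a compact $4$-manifold in $[0,1]\times\fC_r$. Its boundary
is described by Lemma \ref{compact}.

The determinant line of $\Phi_s$ is a line bundle over $[0,1]\times\fC_r$. At $s=0$
it is oriented by (F1) for $\hat Y$ and the orientation of the fibres. At $s=1$ it is
oriented by (F1) for $\hat X_r$, since by \eqref{sphere} the factor $\tB(S^4)$
contributes an invertible operator (for $\varepsilon$ small). As $\fC_r$ is connected,
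these orientations agree up to one overall sign. Thus, in $\fC_r$,
\begin{equation}\label{cobordism}
 \M_k(\hat X_r)\cap V\quad\text{is oriented cobordant to}\quad
 \pm\coprod_{B\in\fN}\operatorname{sign}(B)\cdot SU(2)_B ,
\end{equation}
where $SU(2)_B$ is the fibre over $B$.

The holonomy of $A'$ around $\ell$ is a section $h$ of a bundle of groups $SU(2)$
over the whole of $\fC_r$. Its intersection number with the identity section is the
same on the two sides of \eqref{cobordism}. On the left it is
$2\cdot4^{d_0}\,\Psi_{X,k}(z\ell)$, by definition. On the fibre
$SU(2)_B=\{(\tau_1,\tau_2\gamma)\}$ we have
\[
 h(\gamma)=a\,\gamma\,b(\gamma).
\]
Here the constant $a$ is the parallel transport of $B$ along the arc in $U_r$, read
in $\tau_2$ and $\tau_1$, and $b(\gamma)$ is the parallel transport of $Ru$ along
$[0,2]\times\{pt\}$. Scaling $Ru$ to zero shows that $b$ is null-homotopic. So $h$
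has degree one on every fibre, and the intersection number on the right is
$\pm\sum_B\operatorname{sign}(B)=\pm2\cdot4^{d_0}\,\Psi_{Y,k}(z)$.
\end{proof}

\section{Applications to smooth structures}\label{appl}

\subsection{Exotic pairs}

\begin{proof}[Proof of Theorem \ref{main}\,$(2)$]
For $X=Y\#(S^1\times S^3)$, the elements $z$, $z\ell$, $z\sigma$, $z\ell\sigma$ with
$z$ a monomial in $A(Y)$ span $A(X)$. By Proposition \ref{formula}, $\Psi_{X,k}=0$
if and only if $\Psi_{Y,k}=0$. Applying this $m$ times, we see that the $k$-th
invariant vanishes for $Y_1\#m(S^1\times S^3)$ and not for
$Y_2\#m(S^1\times S^3)$. So these manifolds are not diffeomorphic. They are
homeomorphic if $Y_1$ and $Y_2$ are.
\end{proof}

\subsection{Connected sum decompositions}

Part (1) follows from Lemma \ref{surgery} below and Donaldson's theorem
\cite[Theorem A]{Dpoly}: \emph{a simply connected smooth complex projective surface
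is not diffeomorphic to a connected sum of two $4$-manifolds which both have
$b^+>0$.}

\begin{lemma}[cf.\ \cite{AC,Kawauchi,AP}]\label{surgery}
Let $Y$ be simply connected and $X=Y\#m(S^1\times S^3)$. Let $x_1,\dots,x_m$ be
disjoint framed circles in $X$ which, when joined to a base point, form a basis of
the free group $\pi_1(X)$. Then surgery on these circles gives $Y$.
\end{lemma}

\begin{proof}
Attach $m$ one-handles to the top of $Y\times[0,1]$, so that the upper boundary is
$X$. Then attach two-handles along the $x_i$. It suffices to show that the resulting
$5$-dimensional cobordism is a product.

By Nielsen's theorem \cite[Chapter I]{LS}, any two bases of a free group of finite
rank are related by permutations, inversions and replacements $x_i\mapsto x_ix_j$
with $i\ne j$. The last move is realized by sliding the $i$-th two-handle over the
$j$-th. So we may assume that the attaching circles are homotopic to the $m$ standard
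circles $S^1\times\{pt\}$. In a $4$-manifold, homotopic systems of disjoint circles
are isotopic, by general position. After this isotopy the $i$-th attaching circle
meets the belt sphere of the $i$-th one-handle transversely in one point, and misses
the other belt spheres. All the handles now cancel, whatever the framings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,$(1)$]
Suppose $Y\#m(S^1\times S^3)\cong X_1\#X_2$. Then $\pi_1(X_1)*\pi_1(X_2)$ is free of
rank $m$. Its two factors are free, being subgroups, and bases of the factors together
form a basis of the whole group. Represent the basis of $\pi_1(X_i)$ by disjoint framed
circles in $X_i$, away from the ball used for the connected sum. Let $X_i'$ be the
result of surgery on them. Lemma \ref{surgery} gives $Y\cong X_1'\#X_2'$. Surfaces in
$X_i$ can be moved off the circles, so $b^+(X_i')\ge b^+(X_i)$. By Donaldson's theorem,
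one of $b^+(X_1)$ and $b^+(X_2)$ is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Akhmedov and B. D. Park,
\emph{Homotopy four-spheres, projective planes, and circle surgery},
arXiv:2612.08655 (2026).

\bibitem{AC} J. J. Andrews and M. L. Curtis,
\emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. 16 (1965), 192--195.

\bibitem{Bauer} S. Bauer,
\emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II},
Invent. Math. 155 (2004), 21--40.

\bibitem{Dor} S. K. Donaldson,
\emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology},
J. Differential Geom. 26 (1987), 397--428.

\bibitem{Dpoly} S. K. Donaldson,
\emph{Polynomial invariants for smooth four-manifolds}, Topology 29 (1990), 257--315.

\bibitem{DFloer} S. K. Donaldson,
\emph{Floer homology groups in Yang--Mills theory},
Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

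\bibitem{DK} S. K. Donaldson and P. B. Kronheimer,
\emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{KSW} T. Kato, H. Sasahira and H. Wang,
\emph{Twisted Donaldson invariants}, arXiv:1709.08861 (2017).

\bibitem{Kawauchi} A. Kawauchi,
\emph{Splitting a $4$-manifold with infinite cyclic fundamental group},
Osaka J. Math. 31 (1994), 489--495.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka,
\emph{Embedded surfaces and the structure of Donaldson's polynomial invariants},
J. Differential Geom. 41 (1995), 573--734.

\bibitem{LS} R. C. Lyndon and P. E. Schupp,
\emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MM} J. W. Morgan and T. S. Mrowka,
\emph{A note on Donaldson's polynomial invariants},
Internat. Math. Res. Notices 1992, no. 10, 223--230.

\bibitem{Mu1} V. Mu\~noz,
\emph{Fukaya--Floer homology of $\Sigma\times S^1$ and applications},
J. Differential Geom. 53 (1999), 279--326.

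\bibitem{Mu2} V. Mu\~noz,
\emph{Basic classes for four-manifolds not of simple type},
arXiv:math/9811089 (1998).

\bibitem{Qiu} H. Qiu,
\emph{A surgery formula for Seiberg--Witten invariants}, arXiv:2409.02265 (2024).

\end{thebibliography}
\end{document}
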